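\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{AAA}{Theorem A}
\newtheorem*{BBB}{Theorem B}
\newtheorem*{CCC}{Theorem C}
\newtheorem*{DDD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Refractors without creases]{Refractors without creases: $C^{1,1}$ solutions of generated Jacobian equations without the A3 condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

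\begin{abstract}
We prove that a parallel beam can be refracted onto an $R$-convex target, with arbitrary positive H\"older intensities, by a surface which is $C^{1,1}$ up to the boundary. No condition is placed on the curvature of the receiver or on the shape of the smooth source domain. The result holds for generated Jacobian equations in general, with no Ma--Trudinger--Wang condition. The surfaces change type and superpose several rays at each point of the target. They can be taken arbitrarily close to a weak solution of the classical theory, which may have creases. The theorem is sharp in two respects: without $R$-convexity there may be no $C^1$ solution of any kind, and with it there may be no solution of class $C^2$ up to the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A beam of vertical rays with intensity $f$ leaves a bounded smooth domain $\U\subset\R^n$, $n\ge2$. It crosses the graph of a function $u$, which is the interface between two media with ratio of refractive indices $\eps=n_1/n_2\ne1$, and falls on a receiver $\Sigma\subset\R^{n+1}$. By Snell's law, the ray through $X=(x,u(x))$ is sent to $Z\in\Sigma$ when
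\begin{equation}\label{snell}
Du(x)=\frac{(Y^1,\dots,Y^n)}{\eps-Y^{n+1}},\qquad Y=\frac{Z-X}{|Z-X|}.
\end{equation}
The directions that can be attained are those with $Y^{n+1}>\min(\eps,1/\eps)$, and on this cap the correspondence between $Y$ and $Du$ is a diffeomorphism. We write $Z=Z_u(x)$ for the ray mapping.

\subsection*{Problem}
{\it Given a smooth target $\V\subset\Sigma$ and an intensity $g$ on $\V$ with the same total energy as $f$, find a continuously differentiable $u$ all of whose rays land in $\ol\V$ and for which}
\begin{equation}\label{P}\tag{\bf P}
\int_{Z_u^{-1}(\omega)}f=\int_\omega g\qquad\text{\it for every Borel set }\omega\subset\ol\V .
\end{equation}

The surfaces that send the whole beam to one point $Z$ are the level sets of the optical length $\eps X^{n+1}+|Z-X|$. They are hyperboloids or ellipsoids of revolution. The existing theory solves \eqref{P} almost everywhere by an envelope of such surfaces. An envelope is in general only Lipschitz. Karakhanyan \cite{K} proved that it is $C^2$ in the interior if the target is $R$-convex and the second fundamental form of $\Sigma$ satisfies an inequality, which is the A3 condition of Ma, Trudinger and Wang \cite{MTW} for this problem. The inequality is restrictive: for the envelopes considered in \cite{K} it already fails for a horizontal plane.

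Both assumptions are needed for envelopes. The optical problem, however, does not ask for an envelope. This leaves open which of the two obstructions belongs to the problem and which to the method. We show that the convexity of the target is necessary for the problem, while the curvature of the receiver plays no role up to and including the class $C^{1,1}$.

\section{Main theorems}

We work with generated Jacobian equations \cite{T}. Parametrise the target so that $\V\subset\R^n$ is a bounded smooth domain, absorbing the area element into $g$. Let $I$ be an open interval, write $X=(x,z)$, and let $H(X,y)$ be smooth in a neighbourhood of $\ol\U\times I\times\ol\V$. The level sets of $H(\cdot,y)$ are the \emph{focusing surfaces} of $y$. Their slope, and the set of slopes which aim at the target, are
\[
P(X,y)=-\frac{H_x}{H_z}(X,y),\qquad K(X)=P(X,\V).
\]
For a point $X_0=(x_0,z_0)\in\U\times I$ we consider the conditions
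\begin{align}
&H_z>0,\text{ and $P(X,\cdot)$ is a smooth embedding of $\ol\V$ for all }X\in\ol\U\times I,\label{H1}\\
&\text{the focusing surfaces of all $y\in\ol\V$ through $X_0$ are graphs over $\ol\U$, with values in }I,\label{H2}\\
&K(X)\text{ is convex for all }X\in\ol\U\times I.\label{RC}
\end{align}
For the refractor $H=\pm(\eps z+|Z(y)-X|)$, with the sign of $\eps-1$. Then \eqref{H1} says that the target is seen from $X$ in attainable directions, once and not tangentially, and \eqref{H2} says that there is room for the lens. Condition \eqref{RC} is the $R$-convexity of \cite{K}, since the refraction cones used there correspond to straight lines of slopes. It depends only on the contour $\p\V$, not on the surface spanning it. Other choices of $H$ give reflectors and point sources, and $H=z+c(x,y)$, $I=\R$, gives the transport problem with cost $c$.

A \emph{solution} of \eqref{P} is a function $u\in C^1(\U;I)$ such that $Du(x)=P(x,u(x),Z_u(x))$ for a map $Z_u:\U\to\ol\V$ satisfying \eqref{P}. We always normalise $\int f=\int g=1$.

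\begin{AAA}
Assume \eqref{H1}--\eqref{RC}, and let $f\in C^\alpha(\ol\U)$ and $g\in C^\alpha(\ol\V)$ be positive, $0<\alpha<1$. Then \eqref{P} has a solution $u\in C^{1,1}(\ol\U)$ with $u(x_0)=z_0$. It is $C^2$ outside a closed null set.
\end{AAA}

The energy law \eqref{P} is the one which defines the $B$-type solutions of \cite{K}. What we give up is admissibility, and with it the injectivity of $Z_u$. Here $u$ is called \emph{upper} (\emph{lower}) \emph{admissible} if every $\bar x\in\U$ maximises (minimises) $H(\cdot,u(\cdot),y)$ for some $y\in\ol\V$. A \emph{$B$-type weak solution} is a Lipschitz admissible function whose almost everywhere defined ray mapping satisfies \eqref{P}. The next result says that creases can be removed by an arbitrarily small change of the surface and no change in the illumination.

\begin{BBB}
Under the assumptions of Theorem A there are an upper admissible $B$-type weak solution $u$ and solutions $u_j\in C^{1,1}(\ol\U)$ of \eqref{P}, all passing through $X_0$, such that $u_j\to u$ uniformly and $Z_{u_j}\to Z_u$ in measure. The same is true with ``lower'' in place of ``upper''.
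\end{BBB}

For admissible solutions the need for a convex target goes back to \cite{Caf,MTW}. It persists when all surfaces are allowed.

\begin{CCC}
Assume \eqref{H1}, and suppose that $K(X_0)$ is not convex. Then there are positive $f\in C^\infty(\ol\U)$ and $g\in C^\infty(\ol\V)$ for which \eqref{P} has no solution $u\in C^1(\U)$ through $X_0$.
\end{CCC}

Thus $R$-convexity is the exact condition for a surface without creases to exist for all intensities, and when it holds the surface can be given bounded curvature. The receiver begins to matter at the next level of smoothness.

\begin{DDD}
Let $n=2$ and $\eps\neq1$. There are a disc $\U$ and a target on a smooth receiver for which the refractor problem satisfies \eqref{H1}--\eqref{RC}, and positive $f\in C^\infty(\ol\U)$, $g\in C^\infty(\ol\V)$, such that \eqref{P} has no solution $u\in C^2(\ol\U)$ through $X_0$, either of elliptic or of hyperbolic type.
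\end{DDD}

Let us compare these theorems with earlier work. The results known to us which give a differentiable solution for general intensities assume some form of A3. See \cite{KW,GT,K} for optics, \cite{GK} for the $C^{1,\alpha}$ theory of generated Jacobian equations, and \cite{JT,Ran} for global regularity, where the source must be convex as well. Loeper \cite{L} showed that if the weak A3 condition fails, then optimal maps between smooth positive densities can be discontinuous. Without A3, admissible solutions are known to be smooth off a closed null set \cite{DF,Jh}, and for the quadratic cost the dimension of this set is estimated in \cite{CLLLW}. Non-admissible surfaces have been studied numerically: saddle-shaped ones in \cite{BATI}, and smooth periodic reflector arrays made of convex and saddle-shaped parts in \cite{Car}. The latter are the closest relatives of our surfaces. For the quadratic cost, Theorem A gives a Lipschitz \emph{gradient} map from an arbitrary smooth domain onto a smooth convex one, with prescribed densities. This may be compared with the theorem of Dacorogna and Moser \cite{DM}, and with \cite{DKK}, where merely continuous densities are shown to obstruct Lipschitz transport altogether.

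The proof of Theorem A begins with a relaxed problem, in which a ray may be spread over the whole target as long as the mean slope is a gradient. It is solved by a version of the Schr\"odinger system of entropic transport \cite{Leo}. We then realise the spreading approximately by fine oscillations, as in convex integration \cite{Mu}. The difficulty is to make the illumination exact while the curvature stays bounded. A Lipschitz ray mapping produces an illumination which is bounded below on its image, so every fold creates a jump, and one cannot go on adding weaker and weaker sheets. Instead we insert many small lenslets, each of which covers the target exactly once. Deforming $n(n+1)/2$ of them together leads to the underdetermined equation $\dv\dv M=\rho$, which has $C^{1,1}$ solutions even if $\rho$ has jumps and corners. For this we use operators of Bogovski\u{\i} and conic type, of the kind found in \cite{MOT}. The remaining $n$ scalar conditions are met by a fixed point argument.

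Section~\ref{s-rel} treats the relaxed problem, Section~\ref{s-corr} the correction of small errors and Section~\ref{s-lens} the lenslets. Theorems A--D are proved in Sections~\ref{s-A}--\ref{s-D}.

\section{Notations}

\begin{tabbing}
$C,c$\hspace{2.2cm}\=positive constants,\\
$B_r$\>the ball of radius $r$ about the origin,\\
$\one_E$\>the indicator function of $E$,\\
$m,\ \beta$\>$m=n(n+1)/2$, $\ \beta=\alpha/2$,\\
$\pi_u$\>the image of $f\,dx$ under $x\mapsto(x,Z_u(x))$,\\
$F[w]$\>$F(y,w,Dw,D^2w)$,\\
$A(X,y)$\>$P_x+P_z\otimes P$, the Hessian of the focusing surface of $y$ at $X$.
\end{tabbing}
The \emph{illumination} produced by a set $E\subset\U$ is the density of the image of $f\one_E\,dx$ under $Z_u$.

\section{Relaxed solutions}\label{s-rel}

The assumptions of Theorem A are in force up to the end of Section~\ref{s-B}.

\begin{definition}
A relaxed solution is a pair $u\in C^\infty(\ol\U;I)$, $0<k\in C^\infty(\ol\U\times\ol\V)$ with
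\begin{equation}\label{rel}
\int_\V kg\,dy=1,\qquad \int_\V\big(P(x,u(x),y)-Du(x)\big)kg\,dy=0,\qquad\int_\U kf\,dx=1 .
\end{equation}
\end{definition}

\subsection{Existence}

\begin{lemma}\label{l-exist}
There is a relaxed solution with $u(x_0)=z_0$.
\end{lemma}

\begin{proof}
Subtracting a function of $y$, assume $H(X_0,\cdot)=0$. Fix $\sigma>0$. For $w\in C(\ol\V)$ with $w\ge0$ and $\int wg=1$, define $u$ by
\begin{equation}\label{soft}
\int_\V e^{H(x,u(x),y)/\sigma}\,wg\,dy=1 .
\end{equation}
By \eqref{H1} and \eqref{H2} there is exactly one such $u$. It is smooth, and it lies between the lowest and the highest focusing surface through $X_0$. In particular $u(x_0)=z_0$, and $u$ takes values in a fixed compact subinterval of $I$. Put
\[
k_w(x,y)=\frac{e^{H/\sigma}H_z}{\int_\V e^{H/\sigma}H_z\,wg\,dy}\qquad\text{at }z=u(x).
\]
Then $k=wk_w$ satisfies the first equation in \eqref{rel}, and the second follows by differentiating \eqref{soft}. The functions $k_w$, $1/k_w$ and $D_yk_w$ are bounded independently of $w$. Hence the map $w\mapsto c_w/\int k_wf\,dx$, where the constant $c_w$ restores the normalisation, is continuous with relatively compact range. It has a fixed point by Schauder's theorem. This $w$ is smooth and positive, and $\int kf\,dx=c_w$. Integration against $g$ gives $c_w=1$.
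\end{proof}

Theorem A now follows from the next statement, which is proved in Section~\ref{s-A}.

\begin{proposition}\label{p-main}
Let $(u_0,k_0)$ be a relaxed solution with $u_0(x_0)=z_0$. There are solutions $u_j\in C^{1,1}(\ol\U)$ of \eqref{P} through $X_0$, each $C^2$ outside a closed null set, such that $u_j\to u_0$ uniformly and $\pi_{u_j}\rightharpoonup k_0fg\,dx\,dy$.
\end{proposition}

\subsection{Stability}

\begin{lemma}\label{l-stab}
There are a finite-dimensional space $\mathcal Z\subset C^\infty(\ol\U)$ of functions vanishing near $x_0$ and a continuous map
\[
(\tilde f,\tilde g)\mapsto(u,k)\in(u_0+\mathcal Z)\times C(\ol\U\times\ol\V),
\]
defined near $(f,g)$ in $L^1\times L^1$ and sending $(f,g)$ to $(u_0,k_0)$, with the following properties. The kernels $k$ are positive and uniformly Lipschitz in $y$, and $(u,k)$ satisfies \eqref{rel} for $\tilde f,\tilde g$ whenever $\int\tilde f=\int\tilde g$.
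\end{lemma}

\begin{proof}
Let $P_0(x,y)=P(x,u_0(x),y)-Du_0(x)$, and let $E_x$ be the mean with respect to $k_0(x,y)g(y)\,dy$. Then $E_xP_0=0$, and $G_x=E_x(P_0\otimes P_0)$ is invertible. We look for
\[
u=u_0+\zeta,\qquad k=k_0\big(1+w(y)+a(x)+b(x)\cdot P_0\big),
\]
with $w,a,b$ continuous, and replace the last equation in \eqref{rel} by $\int k\tilde f\,dx=1+t$, where $t\in\R$ is one more unknown. If the masses agree, Fubini's theorem forces $t=0$. Solving this equation for $w$ shows that $k$ is uniformly Lipschitz in $y$. The system is $C^1$ in the unknowns and in $(\tilde f,\tilde g)$. By the implicit function theorem it suffices to choose $\mathcal Z$ so that its linearisation is onto and has finite-dimensional kernel.

The first two linearised equations determine $a$ and $b$. With zero right hand sides they give
\[
a=-E_xw,\qquad b=G_x^{-1}\big(\ell\zeta-E_x(wP_0)\big),\qquad\text{where }\ell\zeta=D\zeta-\zeta E_xP_z .
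\]
The left hand side of the third one becomes
\begin{equation}\label{fred}
w-\mathcal Kw+\int P_0\cdot G_x^{-1}\ell\zeta\;k_0f\,dx-t,\qquad \mathcal Kw=\int(\Pi_xw)\,k_0f\,dx .
\end{equation}
Here $\Pi_x$ is the $E_x$-orthogonal projection onto the affine functions of $P_0(x,\cdot)$. The operator $\mathcal K$ is compact on $C(\ol\V)$ and symmetric in $L^2(g)$. So the range of $1-\mathcal K$ is the annihilator of its finite-dimensional kernel. It remains to show that a function $\phi$ in this kernel is zero if it is orthogonal to the last two terms of \eqref{fred} for all $t$ and all $\zeta$ vanishing near $x_0$. Finitely many such $\zeta$ will then suffice.

We have $0=\int\phi(\phi-\mathcal K\phi)g=\int E_x\big[(\phi-\Pi_x\phi)^2\big]f\,dx$. Therefore
\[
\phi(y)=E_x\phi+b_\phi(x)\cdot P_0(x,y)\quad\text{for all }x,y,\qquad b_\phi=G_x^{-1}E_x(\phi P_0).
\]
Orthogonality means $\int\phi g=0$ and $\int f\,b_\phi\cdot\ell\zeta=0$. Taking $\zeta$ supported in a thinner and thinner boundary layer, we find that $b_\phi$ is tangent to $\p\U$. If $\phi\ne0$, then $\phi$ is not constant. Let $\bar y\in\ol\V$ be a maximum point of $\phi$ and $\bar H(x)=H(x,u_0(x),\bar y)$. Since $D\bar H=-H_zP_0(x,\bar y)$,
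\[
b_\phi\cdot D\bar H=-H_z\big(\phi(\bar y)-E_x\phi\big)<0\quad\text{on }\ol\U .
\]
This is impossible at a maximum point of $\bar H$, where $D\bar H$ is zero or normal to $\p\U$.
\end{proof}

\subsection{Lamination}

The following is a parametric version of a standard construction, see \cite{Mu}.

\begin{lemma}\label{l-lam}
Let $T\subset\R^n$ be a closed ball and $\U'\subset\U$ be open. Let $u^\tau\in C^\infty(\ol\U;I)$ and $0\le\pi^\tau\in C(\ol\U\times\ol\V)$ depend continuously on $\tau\in T$. Assume that $\pi^\tau=0$ for $y$ outside a compact set $\V'\subset\V$, and that
\[
\int\pi^\tau dy=1,\qquad\int P(x,u^\tau,y)\,\pi^\tau dy=Du^\tau .
\]
Then there are $u^\tau_j\in C^\infty(\ol\U)$, continuous in $\tau$ and equal to $u^\tau$ outside a compact subset of $\U'$ depending only on $j$, whose ray mappings take values in one compact subset of $\V$, and such that, uniformly in $\tau$,
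\[
u_j^\tau\to u^\tau\ \text{uniformly},\qquad\one_{\U'}\pi_{u_j^\tau}\rightharpoonup\one_{\U'}f\pi^\tau dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure with mean zero on a compact convex set $\mathcal C$, and let $\kappa>0$. There is a smooth periodic $w$ such that $Dw$ lies within $\kappa$ of $\mathcal C$ and its distribution is within $\kappa$ of $\nu$ in a metric for weak convergence. Indeed, we may assume that $\nu$ has finitely many atoms. For two atoms take a fine sawtooth in the direction of their difference, cut off near the boundary of the unit cube. In general, split $\nu$ in this way into one atom and the mean of the others, and repeat in small cubes filling most of the set where the gradient equals that mean. Finally mollify.

Let $\nu_{x,\tau}$ be the distribution of $P(x,u^\tau,y)-Du^\tau$ under $\pi^\tau dy$, and let $\mathcal C_{x,\tau}\ni0$ be the convex hull of $P(x,u^\tau,\V')-Du^\tau$. Take a smooth partition of unity $a_1,\dots,a_L$ on $\ol\U\times T$ such that both vary by less than $\kappa$ on each support. Choose $w_l$ as above for one point in the support of $a_l$. With $s_l=a_1+\dots+a_l$ put
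\[
\chi_l=\sum_{i\in\mathbb Z}\vartheta(\lambda x_1-i-s_{l-1})\,\vartheta(i+s_l-\lambda x_1),
\]
where $\vartheta$ increases smoothly from $0$ on $(-\infty,0]$ to $1$ on $[\kappa/L,\infty)$. At each point at most one $\chi_l$ is non-zero, and then $a_l>0$. As $\lambda\to\infty$, the set $\{\chi_l=1\}$ has local density at least $a_l-2\kappa/L$. Consider
\[
u^\tau+\chi_0\sum_l\chi_l\,w_l(\lambda'x)/\lambda',\qquad \lambda'\gg\lambda\gg1,
\]
where the cut-off $\chi_0\in C_c^\infty(\U')$ equals $1$ outside a subset of $\U'$ of measure $\kappa$. The gradient of this function is within $3\kappa$ of $Du^\tau+\mathcal C_{x,\tau}$. By \eqref{RC} these sets lie in $K(x,u^\tau)$, at a uniformly positive distance from its boundary. Now let $\kappa\to0$.
\end{proof}

\subsection{Normalisation}

Fix $(u_0,k_0)$. We translate $x_0$ to the origin, subtract from $z$ the tangent plane of $u_0$ at $x_0$, and use the new $P(X_0,y)$ as the coordinate on the target. We also replace $H$ by $(H-H(X_0,y))/H_z(X_0,y)$, which does not change $P$. Only a neighbourhood of the graph of $u_0$ will be used, so the tilting of $\ol\U\times I$ is harmless. In Sections~\ref{s-corr}--\ref{s-A} we thus have
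\begin{equation}\label{norm}
X_0=0,\qquad Du_0(0)=0\in\V,\qquad \V\text{ is convex},\qquad H=z-x\cdot y+O(|X|^2).
\end{equation}

\section{A correction lemma}\label{s-corr}

\subsection{Spaces of piecewise H\"older functions}

Let $S\supset\p\V$ be a closed null set and $d=\dist(\cdot,S)$. We denote by $\X_S$ the space of functions on $\V\setminus S$, extended by zero, with finite norm
\[
\|\rho\|_S=\sup|\rho|+\sup_{y\ne y'\in\V\setminus S}\Big(\frac{d(y)}{|y-y'|}\Big)^\beta|\rho(y)-\rho(y')| .
\]
It is a Banach algebra, and the norm decreases when $S$ is enlarged. Up to a constant, only pairs with $|y-y'|\le d(y)/2$ matter, so $\rho$ may jump across $S$. Let $\Y_S$ be the Banach space of $w\in C^{1,1}(\R^n)$ which vanish outside $\V$ and have $D^2w\in\X_S$, with norm $\|D^2w\|_S$.

A \emph{wall} is the boundary of the open epigraph $\Omega$, in the direction of a unit vector $e$, of a $1$-Lipschitz function on $e^\perp$. An \emph{$N$-set} is the union of $\p\V$ and $N$ walls. A compact set $\Gamma$ on which $|(y-y')\cdot e|\le|y-y'|/2$ lies in the wall given by
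\begin{equation}\label{wall}
\Omega=\Gamma+\{v:v\cdot e>|v|/\sqrt2\}.
\end{equation}

When these objects depend on a parameter, \emph{continuity} has the following meaning. The number $N$ is fixed, the vectors $e$ and the walls (locally, in Hausdorff distance) vary continuously, and the norms stay bounded. Moreover $\rho$, respectively $D^2w$, converges almost everywhere along each convergent sequence of parameters.

Fix $\theta_0\in C_c^\infty(\V)$ with integral $1$, and put $\psi_0=\theta_0+\dv(y\theta_0)$ and $\psi=(\psi_1,\dots,\psi_n)=-D\theta_0$. The function $a_0\psi_0+a\cdot\psi$ has mass $a_0$ and first moment $a$. We write $\rho\equiv\rho'$ if $\rho-\rho'$ is of this form.

\subsection{The linear equation}

\begin{lemma}\label{l-lin}
For every $N$-set $S$ there is a linear map $\rho\mapsto M$ from $\X_S$ to the symmetric matrices with entries in $\Y_S$ such that $\dv\dv M\equiv\rho$. Its norm is bounded in terms of $N,\V,\beta$ only, and $M$ depends continuously on $(S,\rho)$.
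\end{lemma}

\begin{proof}
For a test function $\zeta$ we have
\[
\zeta(y)=\zeta(y+tv)-tv\cdot D\zeta(y+tv)+\int_0^ts\,D^2\zeta(y+sv)(v,v)\,ds .
\]
Let $t=t(y)$, multiply by $\rho(y)\theta(y,v)$, where $\int\theta\,dv=1$, and integrate. This gives $\rho=\tilde\rho+\dv\dv M$, where $\tilde\rho$ comes from the first two terms and
\[
M=\int_0^\infty sM_s\,ds,\qquad M_s(\xi)=\int_{\{t(y)>s\}}s^{-n}\,\Theta\Big(y,\frac{\xi-y}s\Big)\rho(y)\,dy,\qquad\Theta=\theta\,v\otimes v .
\]
Let $d_0=\dist(\cdot,\p\V)$ and $\|\rho\|_S\le1$. We use two choices of $t$ and $\theta$.

$1^\circ$ If $S=\p\V$, take $t=1$ and $\theta=\theta_0(y+v)$. Then $\tilde\rho=\psi_0\int\rho+\psi\cdot\int y\rho\equiv0$. Since $d_0$ is concave in $\V$, each point $y+sv$ that occurs lies in $\V$, at distance at least $cs$ from $S$.

$2^\circ$ If $S=\p\V\cup\p\Omega$ and $\rho$ vanishes outside $\Omega$, take $t=d_0/10$, and let $\theta$ be a fixed bump function of $v-e$ supported in $|v-e|\le1/4$. Each point $y+sv$ that occurs lies in $\V\cap\Omega$, at distance at least $s/4$ from $S$. Now
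\[
\tilde\rho(\xi)=\int t(y)^{-n}\,\tilde\theta\Big(\frac{\xi-y}{t(y)}\Big)\rho(y)\,dy,\qquad\tilde\theta=\theta+\dv(v\theta).
\]
Only points with $|\xi-y|\le d_0(y)/8$ contribute. Hence $|\tilde\rho|+d_0|D\tilde\rho|\le C$, and $\|\tilde\rho\|_{\p\V}\le C$.

In both cases $M_s(\xi)=0$ unless $\xi\in\V$ and $s\le Cd(\xi)$. Moreover
\begin{equation}\label{Ms}
|M_s|\le C,\qquad|D^jM_s(\xi)|\le Cs^{\beta-j}d(\xi)^{-\beta}\quad(j=1,2,3).
\end{equation}
For $s\ge cd(\xi)$ this follows by differentiating the kernel. For $s\le cd(\xi)$, with $c$ small, the restriction $t(y)>s$ is void, and we write $\rho(y)=\rho(\xi)+O((s/d)^\beta)$. The constant contributes $\rho(\xi)\int\Theta(\,\cdot-sv,v)\,dv$, which has bounded derivatives, and the rest obeys \eqref{Ms}. Integration in $s$ gives $|D^jM|\le Cd^{2-j}$ for $j\le2$ and, for $|\xi-\xi'|=r\le d(\xi)/2$,
\[
|D^2M(\xi)-D^2M(\xi')|\le Cd^{-\beta}\int_0^\infty\min(s^{\beta-1},rs^{\beta-2})\,ds\le C(r/d)^\beta .
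\]
So $M$ is bounded in $\Y_S$. This settles $N=0$. For $N=1$ we apply $2^\circ$ on each side of the wall, with $e$ and $-e$, and then $1^\circ$ to the remainders.

For general $N$, let $S_i$ be the union of $\p\V$ and the $i$-th wall, and $d_i=\dist(\cdot,S_i)$. Put $\chi_i=(2-d_i/d)_+\big/\sum_j(2-d_j/d)_+$. The denominator is at least $1$, so $|D\chi_i|\le C_N/d$. Since $d_i\le2d$ where $\chi_i\ne0$, we get $\|\chi_i\rho\|_{S_i}\le C_N$. We solve for each $\chi_i\rho$ in $\Y_{S_i}\subset\Y_S$ and add.

Along a convergent sequence of data, $M$ converges pointwise by dominated convergence. The uniform $C^{2,\beta}$ bounds away from $S$ then give the convergence of $D^2M$.
\end{proof}

\subsection{The nonlinear equation}

\begin{lemma}\label{l-corr}
Let $A_1,\dots,A_m$ be positive definite and form a basis of the symmetric matrices. For every sufficiently small $\gamma>0$ there are numbers $\kappa_N\in(0,1)$, $N\ge0$, with the following property. Let $F_i(y,z,q,W)$ be within $\gamma$ of $\det(A_i^{-1}+W)$ in $C^4(\ol\V\times\{|z|+|q|+|W|\le1\})$. If $S$ is an $N$-set and $\|\rho\|_S+\sum_i\|\lambda_i\|_S\le\kappa_N$, then there are $w_i\in\Y_S$ of norm at most $\gamma$ with
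\begin{equation}\label{nonlin}
\sum_{i=1}^m\big((1+\lambda_i)F_i[w_i]-F_i[0]\big)\equiv\rho .
\end{equation}
They depend continuously on $S$, $\rho$ and the $\lambda_i$.
\end{lemma}

It will be essential that $\gamma$ does not depend on $N$.

\begin{proof}
Let $L$ be the linearisation of $\sum F_i[w_i]$ at $0$. Its leading coefficients $a_i(y)$ are close to $A_i/\det A_i$, so they form a basis at each point. Write
\[
Lw=\dv\dv\Big(\sum w_ia_i\Big)+L'w .
\]
The operator $L'$ has first order, and its coefficients are $O(\gamma)$ in $C^1$. Hence $\|L'w\|_{\p\V}\le C\gamma\|D^2w\|_\infty$. Define $w=R_S\rho$ by $\sum w_ia_i=M$, with $M$ from Lemma~\ref{l-lin}. Then $LR_S\rho\equiv\rho+L'R_S\rho$. If $\gamma$ is small, $L'R_{\p\V}$ has norm at most $1/2$ on $\X_{\p\V}$. The operator
\[
\tilde R_S=R_S-R_{\p\V}(1+L'R_{\p\V})^{-1}L'R_S
\]
therefore has norm at most $C_N$ and satisfies $L\tilde R_S\rho\equiv\rho$.

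Since $\X_S$ is an algebra, $\mathcal Q(w)=\sum(F_i[w_i]-F_i[0])-Lw$ satisfies
\[
\|\mathcal Q(w)-\mathcal Q(w')\|_S\le C(\|w\|+\|w'\|)\|w-w'\|
\]
for small $w,w'\in\Y_S^m$. So $w\mapsto\tilde R_S\big(\rho-\mathcal Q(w)-\sum\lambda_iF_i[w_i]\big)$ is a contraction of a small ball if $\kappa_N$ is small. Its fixed point solves \eqref{nonlin}. The iterates starting from $0$ depend continuously on the data and converge at a uniform rate, so the fixed point is continuous too.
\end{proof}

\section{Lenslets}\label{s-lens}

\subsection{The model}

Fix $\delta_0>0$ with $[-2\delta_0,2\delta_0]^n\subset\V$.

\begin{lemma}\label{l-model}
Every positive definite matrix has a positive multiple $A$ for which there is $\phi\in C^{1,1}(\ol B_{1/4})$ with these properties.
\begin{itemize}
\item[(i)] $\phi=\delta_0|\xi|^2$ outside a compact subset of $B_{1/8}$.
\item[(ii)] $\phi=\frac12\xi\cdot A\xi+\mathrm{const}$ on $\D=A^{-1}\ol\V$, and $D\phi\in\V$ off $\D$.
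\item[(iii)] Four disjoint smooth closed connected hypersurfaces in $B_{1/8}$, one of them $\p\D$, cut the ball into five closed pieces. On each piece $\phi$ is smooth with invertible Hessian, and $D\phi$ embeds each of the hypersurfaces.
\end{itemize}
\end{lemma}

\begin{proof}
We work on a large ball $B_R$ with the given matrix $A$, and rescale at the end. Let $\phi_1=\frac12\xi\cdot A\xi$, and let $b$ be a smooth defining function of $\D$, negative inside. For small $t>0$ the function $\phi_1-tb$ has a minimum inside $\D$, and on a compact convex neighbourhood $\D'$ of $\D$ it is uniformly convex with gradient in $\V$. The last property holds because $b(\xi-tA^{-1}Db)=b-tDb\cdot A^{-1}Db+O(t^2)<0$ on $\D$.

Extend this function to $\R^n$ as the supremum of its tangent planes at points of $\D'$. Mollify it, add a small multiple of $\sqrt{1+|\xi|^2}$, and glue the result to $\phi_1-tb$ by a cut-off in $\D'\setminus\D$. We obtain a smooth $\phi_2$ which equals $\phi_1-tb$ near $\D$, tends to $+\infty$, and has $D^2\phi_2>0$. Since $\V$ is convex, $D\phi_2$ stays in a compact subset of $\V$.

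Fix $c>1+\max_{\D'}\phi_2$, and let $\phi_3=c+\delta_0|\xi|^2/(4R)$. Then $D\phi_3\in\V$ on $\ol B_R$. For large $R$, the graphs of $\phi_2$ and $\phi_3$ cross transversally over a small perturbation of the level set $\{\phi_2=c\}$. Take $\phi_1$ on $\D$, then $\phi_2$ up to this crossing, and $\phi_3$ beyond it.

We round the two creases. For $i=1,2$, in the adjacent layer where $t=(\phi_i-\phi_{i+1})/\kappa\in[0,1]$, use $\phi_i-\kappa t^2/2$, and add $\kappa/2$ to everything farther out. The resulting function is $C^{1,1}$. In the layer its gradient and Hessian are
\[
(1-t)D\phi_i+tD\phi_{i+1},\qquad(1-t)D^2\phi_i+tD^2\phi_{i+1}-\kappa^{-1}\big(D\phi_i-D\phi_{i+1}\big)^{\otimes2}.
\]
For small $\kappa$ the Hessian has negative determinant. The gradient lies in $\V$ for $t>0$. For $i=1$ this is because $D\phi_1$ is within $O(\kappa t)$ of $\ol\V$, while $D\phi_2$ keeps a fixed distance from $\p\V$. On each boundary component of a layer the gradient is that of one strictly convex $\phi_i$, so it is an embedding. Finally pass to $\phi(4R\xi)/(4R)$ and subtract a constant.
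\end{proof}

We fix $m$ such models, whose matrices $A_1,\dots,A_m$ form a basis of the symmetric matrices. In each model, consider a piece together with one of its boundary components other than $\p\D$. The map $D\phi$ embeds a collar of this component onto a one-sided neighbourhood of a closed hypersurface $\Gamma\subset\V$. Let $O$ be the component of $\R^n\setminus\Gamma$ on the \emph{other} side. List all these sets as $O_1,\dots,O_L$, and put
\[
O_0=\V,\qquad t_l=\dist(\cdot,\p O_l).
\]
Fix an $N_0$-set $S_*$ containing every $\p O_l$.

For a model with matrix $A$, we call $w\in C^{1,1}(\R^n)$ a \emph{deformation} if $w=0$ outside $\V$ and $D^2w\ge-\frac12A^{-1}$.

\subsection{Insertion}

Let $r>0$ be small, let $X_Q=(x_Q,z_Q)$ and $h>0$ satisfy $|X_Q|+h\le Cr$, and let $u$ be a function such that
\begin{equation}\label{bowl}
h^{-1}\big(u(x_Q+h\xi)-z_Q\big)=\delta_0|\xi|^2+O(r)\quad\text{in every }C^k(\ol B_{1/4}).
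\end{equation}

\begin{lemma}\label{l-ins}
For each model and each deformation $w$ one can alter $u$ in the ball $|x-x_Q|\le h/5$ so that it is $C^{1,1}$ there, its rays land in $\ol\V$, and the following holds.
\begin{itemize}
\item[(i)] There is a closed set, the \emph{lenslet}, independent of $w$, outside which the new function does not depend on $w$. Its ray mapping is bi-Lipschitz onto $\ol\V$, and it produces the illumination
\[
h^nf(0)\,(1+\lambda_Q[w])\,F_Q[w].
\]
Here $F_Q(y,z,q,W)=\det(A^{-1}+W)+O(r^\alpha)$ in every $C^k$, for $|z|+|q|\le1$ and bounded $W$, and $F_Q$ is affine in $W$ along rank-one lines. Also $\|\lambda_Q[w]\|_{C^\alpha}\le Ch^\alpha(1+\|D^2w\|_\infty)$, and $\lambda_Q$ is continuous from $C^1$ to $C^0$.
\item[(ii)] If $w=0$ and $f$ is replaced by the constant $f(x_Q)$, the alteration changes the total illumination by
\[
h^n\Big(\mu_Q-\sum_{l=1}^La_{l,Q}\one_{O_l}\Big),\qquad a_{l,Q}\ge0,\qquad\|\mu_Q\|_{C^{0,1}(\ol\V)}+\|a_{l,Q}\|_{C^{0,1}(\ol\V)}\le C .
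\]
Restoring the true $f$, either everywhere or outside the lenslet, adds $O(h^{n+\alpha})$ in $\X_{S_*}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v_A$ be the Legendre transform of the quadratic polynomial in Lemma~\ref{l-model}(ii). The function $v_A+w$ is uniformly convex and equals $v_A$ outside $\V$. So its Legendre transform equals that polynomial outside $\D$. Replacing $\phi$ by this transform on $\D$, we get $\phi^w\in C^{1,1}$ with $D\phi^w(\D)=\ol\V$ and with $|D^2\phi^w|\le C$ independently of $w$.

We transfer $\phi^w$ to the actual problem by a contact transformation. By \eqref{norm},
\[
\hat H(\xi,\zeta,y):=h^{-1}\big[H(X_Q+h(\xi,\zeta),y)-H(X_Q,y)\big]=\zeta-\xi\cdot y+O(r)
\]
in every $C^k$ on bounded sets. Hence the equations $\hat H=-v$, $\hat H_y=-q$ have a smooth solution
\[
\xi=\Xi(y,v,q)=q+O(r),\qquad\zeta=q\cdot y-v+O(r).
\]
Insert $y=D\phi^w(q)$ and $v=q\cdot y-\phi^w(q)$, for $q\in\ol B_{1/4}$. The map $q\mapsto\xi$ differs from the identity by $O(r)$ in $C^{0,1}$, so $\zeta$ is a Lipschitz function of $\xi$. Differentiating $\hat H=-v$ and using $dv=q\cdot dy$, we find $\hat H_\xi\cdot d\xi+\hat H_\zeta\,d\zeta=0$. That is,
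\[
D\zeta=P\big(X_Q+h(\xi,\zeta),y\big)
\]
almost everywhere. The right hand side is Lipschitz. So the surface $X_Q+h(\xi,\zeta)$ is a $C^{1,1}$ graph, and its ray mapping is exactly $y=D\phi^w(q)$. For $|q|\ge1/8$ the function $\zeta$ is smooth and equals $\delta_0|\xi|^2+O(r)$. We glue it to \eqref{bowl} by a cut-off in $1/6\le|\xi|\le1/5$.

The lenslet is the part with $q\in\D$. It is parametrised by $x(y)=x_Q+h\,\Xi(y,v,Dv)$, where $y\in\ol\V$ and $v=v_A+w$. This gives (i), with
\[
F_Q[w]=\frac{f(x_Q)}{f(0)}\det\big(\Xi_y+\Xi_v\otimes Dv+\Xi_qD^2v\big),\qquad 1+\lambda_Q[w]=\frac{f(x(y))}{f(x_Q)} .
\]

For (ii), take cut-offs $\chi(q)$ and $\chi_1(\xi)$, equal to $1$ on $B_{1/8}$ and $B_{1/5}$ and supported in $B_{1/7}$ and $B_{1/4}$ respectively. The energy weighted by $1-\chi_1$ is not affected. The parts weighted by $\chi_1$ before the alteration, and by $\chi_1-\chi$ after it, sit where the ray mapping is smooth and close to $2\delta_0\xi$. They give smooth illuminations. What is left is the image under the fixed map $D\phi$ of a non-negative density which is smooth on each piece. Split it by a partition of unity. The interiors of the pieces and the collars of $\p\D$ give functions smooth on $\ol\V$. Every other collar gives $a_{l,Q}(1-\one_{O_l})$, where $a_{l,Q}\geq0$ is extended across $\p O_l$ as a Lipschitz function. The same decomposition, applied to $f-f(x_Q)$, proves the last claim.
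\end{proof}

\subsection{Adding a thin layer of light}

Fix a smooth $\Phi:[0,\infty)\to[0,1]$ which equals $1$ near $0$ and vanishes on $[1,\infty)$.

\begin{lemma}\label{l-layer}
Let $0\le l\le L$, $0\le a\in C^\alpha(\ol\V)$ and $\kappa>0$. For all small $s>0$, every lenslet has a deformation $w$ with
\[
\big\|F_Q[w]-F_Q[0]-a\one_{O_l}\Phi(t_l/s)\big\|_{S_*}<\kappa .
\]
The smallness of $s$ and a bound for $w$ in $\Y_{S_*}$ are independent of the lenslet and of $h$.
\end{lemma}

\begin{proof}
Write $t=t_l$. The function $\one_{O_l}\Phi(t/s)$ is bounded and its gradient is at most $C/t$. So it is bounded in $\X_{S_*}$ uniformly in $s$, and since $\beta<\alpha$ we may assume that $a$ is smooth. Let $\chi$ be a cut-off equal to $1$ near $\p O_l$ and supported in a thin tubular neighbourhood of it. There $b=\p_WF_Q(y,0,0,0):(Dt\otimes Dt)\ge c$. Let $\Psi''=\Phi$, $\Psi(0)=\Psi'(0)=0$, and put
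\[
w=\one_{O_l}\,\chi\,\frac ab\,s^2\Psi(t/s).
\]
Since $0\le\Psi'\le1$, we have in $\X_{S_*}$
\[
w=O(s),\qquad Dw=O(s),\qquad D^2w=\one_{O_l}\frac ab\,\Phi(t/s)\,Dt\otimes Dt+O(s).
\]
The main term is non-negative, so $w$ is a deformation. It has rank at most one, so the claim follows from Lemma~\ref{l-ins}(i).
\end{proof}

\section{Proof of Theorem A}\label{s-A}

We prove Proposition~\ref{p-main}. Take $\gamma$ in Lemma~\ref{l-corr} so small that the functions produced there are deformations. We use small parameters $\varrho,r,s,\delta_1,1/j,\eta,h$, chosen in this order, each as small as required in terms of the preceding ones. The construction depends on $\tau\in T=\ol B_\varrho$, and all estimates are uniform in $\tau$.

Let $B=B_r$. We require that the functions in $\mathcal Z$ vanish on $B_{2r}$, that $Du_0+[-\delta_0,\delta_0]^n\subset K(x,u_0)$ on $\ol B_{2r}$, and that the $F_Q$ of Lemma~\ref{l-ins} satisfy the hypothesis of Lemma~\ref{l-corr}.

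\subsection{Corrugation}\label{ss-corr}

Let $b_0\in C^\infty(\R)$ be even, positive on $(-1,1)$, zero elsewhere and equal to $1/2$ on $[-\frac12,\frac12]$, with integral $1$. Let $b_1\in C^\infty(\R)$ be even and zero on $[-\frac12,\frac12]$, with $b_1(1)=1$ and $\int_0^1b_1=\int_0^1tb_1(t)\,dt=0$. For small $\eta>0$, the function $b_\eta=b_0+\eta b_1$ is a positive probability density on $[-1,1]$. Define $\omega$ by
\[
\omega(0)=0,\qquad\int_{-1}^{\omega'(t)}b_\eta=t\quad(0\le t\le1),\qquad\omega(t+1)=-\omega(t).
\]
Then $\omega\in C^{1,1}(\R)$. On each $[i,i+1]$, $i\in\mathbb Z$, the derivative $\omega'$ is a diffeomorphism onto $[-1,1]$ with distribution $b_\eta$. For $|t-\frac12|\le\frac14$ we have $\omega(t)=\omega(\frac12)+(t-\frac12)^2$, and $\omega(\frac12)=\int_{-1}^0tb_\eta(t)\,dt$ does not depend on $\eta$.

In \S\ref{ss-bulk} we shall choose a smooth $u_1$, continuous in $\tau$, and a smooth $\delta(x)>0$. They will be independent of $\eta$ and $h$, and will satisfy
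\begin{equation}\label{u1}
u_1=u_0\text{ and }\delta=\delta_0\text{ on }B,\qquad Du_1+[-\delta,\delta]^n\subset K(x,u_1)\text{ on }\ol\U .
\end{equation}
Extend them slightly beyond $\ol\U$, and set
\[
u_2=u_1+h\,\delta(x)\sum_{i=1}^n\omega(x_i/h),\qquad
\Lambda_\eta(x,y)=\delta^{-n}|\det P_y|\prod_{i=1}^nb_\eta\Big(\frac{P^i-\p_iu_1}{\delta}\Big),
\]
where $P=P(x,u_1(x),y)$. The function $\Lambda_0(x,\cdot)$ is a smooth probability density with compact support in $\V$.

Consider a closed cell $Q$ of the grid $h\mathbb Z^n$, with centre $x_Q$, and the variable $\xi=(x-x_Q)/h$. As $h\to0$, the ray mapping of $u_2$ on $Q$ approaches in every $C^k$, uniformly in $Q$, the map $\xi\mapsto y$ given by
\begin{equation}\label{frozen}
P(x_Q,u_1(x_Q),y)=Du_1(x_Q)+\delta(x_Q)\,p,\qquad p_i=\omega'(x_i/h).
\end{equation}
So it embeds $Q$ in $\V$. If $Q\subset\ol\U$, the illumination on its image is $h^n\big(f(x_Q)\Lambda_\eta(x_Q,\cdot)+o(1)\big)$, with the error measured in $C^\alpha$. Off the image, $\Lambda_0(x_Q,\cdot)$ and its gradient are $o(1)$. Hence $Q$ produces the illumination
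\begin{equation}\label{full}
h^n\big(f(x_Q)\Lambda_0(x_Q,\cdot)+e_Q\big),\qquad\|e_Q\|_{S_Q}\le C\eta+o(1),
\end{equation}
where $S_Q$ is an $N_1$-set containing $Z_{u_2}(\p Q)$. To construct $S_Q$, cut the faces of the cube $p\in[-1,1]^n$ into pieces on which the differential of $p\mapsto y$ is nearly constant. Then apply \eqref{wall} to the image of each piece, with $e$ the normal at the image of its centre. The map $p\mapsto y$ in \eqref{frozen} does not involve $\eta$. Therefore \emph{$N_1$ and $C$ are independent of $\eta$ and $h$}.

There are $O(h^{1-n})$ further cells which meet $\U$. For these \emph{boundary cells}, write the illumination from $Q\cap\U$ as $h^ne_Q$. Covering $Z_{u_2}(Q\cap\p\U)$ by walls in the same way, we get an $N_2$-set $S_Q$ with $\|e_Q\|_{S_Q}\le C$, where $N_2$ and $C$ are independent of $h$. All $S_Q$ and $e_Q$ depend continuously on $\tau$.

\subsection{Placing the lenslets}

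At least $cr^nh^{-n}$ cells in $B$ have the form $h(\mathbf i+[0,1]^n)$ with $\mathbf i\in(2\mathbb Z)^n$. In these cells $u_2$ satisfies \eqref{bowl}. Let $J=\lfloor c_1h^{-n}\rfloor$, where $c_1$ is a small fixed multiple of $r^n$. In distinct such cells we insert, for now with $w=0$,
\begin{itemize}
\item $J$ lenslets for each $l=0,\dots,L$, and
\item $3J$ \emph{correctors}, each consisting of $m$ lenslets, one of each model.
\end{itemize}
On the balls concerned, $u_2$ depends only on $u_0$, $\delta_0$ and $h$. We sum Lemma~\ref{l-ins}(ii) over the lenslets and restrict $h$, once and for all, to a sequence along which the sums of the coefficients converge in $C^\beta$. The change of illumination then converges in $\X_{S_*}$ to
\[
\mu-\sum_{l=1}^La_l\one_{O_l},\qquad a_l\ge0,\qquad\|\mu\|_{C^{0,1}}+\|a_l\|_{C^{0,1}}\le Cr^n .
\]
This limit has integral zero. The function
\[
\rho_*=\int_Bf\Lambda_0\,dx+\mu-\sum_{l=1}^La_l\one_{O_l}
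\]
does not depend on $\tau$ or on the parameters after $r$. It satisfies $|\rho_*|\le Cr^n$ and $\int\rho_*=\int_Bf$.

Put $\kappa=f(0)c_1\kappa_{N_0}/10$. Choose $0\le a_0\in C^\alpha(\ol\V)$ equal to $g-\rho_*$ near $\p\V$, and let
\[
G_s=\sum_{l=0}^La_l\one_{O_l}\Phi(t_l/s).
\]
Deform the $J$ lenslets assigned to $l$ by Lemma~\ref{l-layer}, with $a=a_l/(f(0)c_1)$. For small $s$, and then small $h$, these deformations together add $G_s$ to the illumination, with an error at most $\kappa$ in $\X_{S_*}$.

\subsection{The choice of $u_1$}\label{ss-bulk}

The rest of the source is asked to produce
\[
g^\tau=g-\rho_*-G_s+\psi_0\int G_s+\tau\cdot\psi .
\]
The layers in $G_s$ cancel the jumps of $\rho_*$ and make $g^\tau$ vanish near $\p\V$. So $g^\tau$ is $C^\alpha$, with support in a compact subset of $\V$ independent of $\tau$. For small $\varrho,r,s$ it is non-negative. It has the same mass as $\tilde f=f\one_{\U\setminus B}$, and $\|g^\tau-g\|_{L^1}\le C(\varrho+r^n+s)$.

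Lemma~\ref{l-stab} gives $(u^\tau,k^\tau)$ for the pair $(\tilde f,g^\tau)$. Apply Lemma~\ref{l-lam} with $\pi^\tau=k^\tau g^\tau$ and $\U'=\U\setminus\ol B$, and set $u_1=u_j^\tau$. For small $\delta_1$ the inclusion in \eqref{u1} holds with $\delta=\delta_1$ for all $j$. With this constant $\delta$, the function $\int\tilde f\Lambda_0\,dx$ is bounded in $C^2(\ol\V)$, and as $j\to\infty$ it converges in $C^1(\ol\V)$ to
\[
\int\tilde f(x)\,|\det P_y(X,y)|\int\delta_1^{-n}\prod_ib_0\Big(\frac{P^i(X,y)-P^i(X,y')}{\delta_1}\Big)k^\tau(x,y')g^\tau(y')\,dy'\,dx,
\]
where $X=(x,u^\tau(x))$. In the variable $P(X,\cdot)$, the inner integral is a mollification of the compactly supported $C^\alpha$ function $k^\tau g^\tau/|\det P_y|$. As $\delta_1\to0$, the whole expression therefore tends in $C^\beta$ to $g^\tau\int k^\tau\tilde f\,dx=g^\tau$.

Fix $\delta_1$, and then $j$. Let $\delta(x)$ pass from $\delta_0$ on $B$ to $\delta_1$ across a thin shell in $B_{2r}$ on which $u_1=u_0$. The shell changes the integral in $C^1$ by at most $C(\delta_1)$ times its volume. So we can arrange \eqref{u1} and
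\begin{equation}\label{bulk}
\Big\|\int_{\U\setminus B}f\Lambda_0\,dx-g^\tau\Big\|_{S_*}\le\kappa .
\end{equation}

\subsection{Removing the errors}

The Riemann sum $h^n\sum_{Q\subset\ol\U}f(x_Q)\Lambda_0(x_Q,\cdot)$ converges to $\int_\U f\Lambda_0\,dx$ in $C^1$. Let us count each lenslet of a corrector as producing $h^nf(0)F_Q[0]$. By \eqref{full}, \eqref{bulk} and the definitions of $\rho_*$ and $g^\tau$, the total illumination for small $h$ is
\begin{equation}\label{total}
g+\psi_0\int G_s+\tau\cdot\psi+E+h^n\sum_Qe_Q,\qquad\|E\|_{S_*}\le3\kappa,
\end{equation}
with $E$ continuous in $\tau$. We give each corrector a function $\rho$, as follows.
\begin{itemize}
\item[$1^\circ$] Each of the first $J$ correctors gets $\rho=-E/(f(0)Jh^n)$. Then $\|\rho\|_{S_*}\le\kappa_{N_0}/2$.
\item[$2^\circ$] Divide the cells contained in $\ol\U$ into $J$ groups of at most $N_3$ cells, where $N_3$ depends only on $r$ and $\U$. Each group has its own corrector, with $\rho=-\sum e_Q/f(0)$ and $S=\bigcup S_Q$ taken over the group. By \eqref{full}, $\|\rho\|_S\le\kappa_{N_1N_3}/2$ if $\eta$, and then $h$, is small.
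\item[$3^\circ$] Each boundary cell is given $J'\ge c/h$ of the last $J$ correctors, with $\rho=-e_Q/(f(0)J')$. Then $\|\rho\|_{S_Q}\le\kappa_{N_2}/2$ for small $h$. Any corrector left over gets $\rho=0$.
\end{itemize}
The assignment of cells to correctors does not depend on $\tau$.

Let $\mathcal L$ be the set of families $\lambda=(\lambda_Q)$, indexed by the lenslets of the correctors, with $\|\lambda_Q\|_{C^\alpha}\le C(1+\gamma)h^\alpha$, where $C$ is the constant of Lemma~\ref{l-ins}(i). This set is convex, and compact in the uniform norm. Fix $h$ so small that Lemma~\ref{l-corr} applies to every corrector for every $(\tau,\lambda)\in T\times\mathcal L$. We obtain deformations $w_Q$ which depend continuously on $(\tau,\lambda)$.

In \eqref{total}, replace the contribution $h^nf(0)F_Q[0]$ of each of these lenslets by $h^nf(0)(1+\lambda_Q)F_Q[w_Q]$. By \eqref{nonlin} the result has the form
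\begin{equation}\label{final}
g+\mathfrak a_0\psi_0+\mathfrak a\cdot\psi ,
\end{equation}
with $\mathfrak a=\mathfrak a(\tau,\lambda)$ continuous. The replacement changes \eqref{total} by at most $CJh^n\le Cr^n$ in $L^1$. Comparing first moments, we get
\[
|\mathfrak a-\tau|\le C(r^n+s)+C'\eta+o(1)\le\varrho ,
\]
where $C$ is independent of the parameters, $C'$ is independent of $\eta$ and $h$, and the last inequality holds by their order of choice. Thus
\[
(\tau,\lambda)\longmapsto\big(\tau-\mathfrak a(\tau,\lambda),\ (\lambda_Q[w_Q])_Q\big)
\]
maps $T\times\mathcal L$ continuously into itself. By Schauder's theorem it has a fixed point.

Let $u$ be the surface built with this $\tau$ and these $w_Q$. Since $\lambda_Q=\lambda_Q[w_Q]$, its true illumination is \eqref{final}. We have $\mathfrak a=0$, and $\mathfrak a_0=0$ because the total energy is conserved. So $u$ solves \eqref{P}.

The function $u$ is obtained from $u_2\in C^{1,1}(\ol\U)$ by finitely many $C^{1,1}$ alterations. It is $C^2$ off the faces of the cells, the hypersurfaces of the inserted models, and the preimages of the walls in the lenslets. Also $u(0)=0$, as $0$ is a vertex of the grid. Finally $u-u_1=O(h)$, and $Z_u-Z_{u_1}=O(\delta_1)+o(1)$ outside $B_{2r}$. By Lemmas~\ref{l-stab} and~\ref{l-lam}, $u$ and $\pi_u$ are as close as we wish to $u_0$ and $k_0fg\,dx\,dy$. This proves Proposition~\ref{p-main}, and Theorem A follows by Lemma~\ref{l-exist}. \qed

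\section{Approximation of weak solutions: Proof of Theorem B}\label{s-B}

Let $(u_\sigma,k_\sigma)$ be the relaxed solution of Lemma~\ref{l-exist}, with weight $w=e^{-v_\sigma/\sigma}$, $0<\sigma<1$. The denominator $\mathfrak n(x)$ of $k_w$ is a mean of $H_z$, so it is bounded above and below independently of $\sigma$. The last equation in \eqref{rel} reads
\[
e^{v_\sigma/\sigma}=\int_\U e^{H/\sigma}H_z\,\frac f{\mathfrak n}\,dx .
\]
Hence the $v_\sigma$ are uniformly bounded and uniformly Lipschitz. So are the $u_\sigma$, by the second equation. Along a sequence $\sigma\to0$, let $u_\sigma\to u$ and $v_\sigma\to v$ uniformly, and let $k_\sigma fg\,dx\,dy\rightharpoonup\pi$. Since $g>0$, \eqref{soft} gives
\[
\max_{y\in\ol\V}\big[H(x,u(x),y)-v(y)\big]=0\qquad\text{for all }x .
\]
So $u$ is upper admissible. As $k_\sigma\le Ce^{(H-v_\sigma)/\sigma}$, the measure $\pi$ is concentrated on the pairs $(x,y)$ where this maximum is attained. If $u$ is differentiable at $x$, such a pair satisfies $Du(x)=P(x,u(x),y)$, which determines $y=Z_u(x)$. Therefore $\pi=\pi_u$. Its second marginal is $g$, so $u$ is a $B$-type weak solution.

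Proposition~\ref{p-main} and a diagonal argument give solutions $u_j\in C^{1,1}(\ol\U)$ with $u_j\to u$ and $\pi_{u_j}\rightharpoonup\pi_u$. Testing with $|y-\zeta(x)|$, where $\zeta$ is continuous and close to $Z_u$ in $L^1$, shows that $Z_{u_j}\to Z_u$ in measure. For lower admissibility use $\sigma<0$, for which Lemma~\ref{l-exist} is proved in the same way. \qed

\section{Necessity of $R$-convexity: Proof of Theorem C}\label{s-C}

The smooth domain $K(X_0)$ is the interior of its closure, so the closure is not convex either. Hence there are $p\notin\ol{K(X_0)}$ and $e\ne0$ with $p\pm e=P(X_0,y_\pm)$, $y_\pm\in\V$. Rotate the coordinates so that $e$ is parallel to $e_n$. Let $Q_j$ be the cube of side $1/j$ centred at $x_0$. Take smooth positive probability densities with
\[
\big\|f_j-|Q_j|^{-1}\one_{Q_j}\big\|_{L^1}\to0,\qquad g_j\rightharpoonup\tfrac12(\delta_{y_+}+\delta_{y_-}).
\]
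Suppose that each pair has a $C^1$ solution $u_j$ through $X_0$, and let $w_j=u_j-p\cdot x$. The slopes are bounded near $X_0$, so the graphs over $Q_j$ shrink to $X_0$. For large $j$ we get
\begin{equation}\label{gap}
c\le|Dw_j|\le C\quad\text{on }Q_j,
\end{equation}
and the distribution of $Dw_j$ on $Q_j$ tends to $\frac12(\delta_e+\delta_{-e})$.

Changing the sign of $w_j$ if necessary, assume $\int_{Q_j}\p_nw_j\ge0$. At least a third of $Q_j$ consists of points $x$ with $\p_nw_j(x)<0$. For each of them, by continuity, $\p_nw_j$ has mean zero on one of the cubes $x+t(Q_j-x)$, $0<t\le1$. By Vitali's lemma a disjoint family of these cubes has total volume at least $5^{-n}|Q_j|/3$. So we can pick one of them for each $j$ in such a way that the mean of $\dist(Dw_j,\{e,-e\})$ over it tends to zero.

Rescale these cubes to $[0,1]^n$, keeping the gradients and subtracting constants. A subsequence of the $w_j$ converges uniformly to a function $w(x_n)$ with $w(0)=w(1)$. It attains its maximum or its minimum, say the maximum, at an interior point $\bar x$ of the cube. For fixed $\kappa>0$ and large $j$, the function $w_j-\kappa|x-\bar x|^2$ has an interior maximum. There $|Dw_j|\le2\kappa\sqrt n$, which contradicts \eqref{gap} if $\kappa$ is small. \qed

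\section{Optimality of $C^{1,1}$: Proof of Theorem D}\label{s-D}

\subsection{The data}

Let $X_0=0$ and $\V=B_R\subset\R^2$, with $R$ small. Let $Y(y)$ be the direction which corresponds to the slope $y$ in \eqref{snell}. We define the receiver by
\[
Z(y)=t(y)Y(y),\qquad\frac1{t(y)\,|\eps-Y^3(y)|}=2+\sin\frac{2\pi y_2}R .
\]
Then $P(0,y)=y$. If $I$ is a short interval about $0$ and $\U=B_\varrho$ with $\varrho$ small, each $K(X)$ is $C^2$-close to a disc, and \eqref{H1}--\eqref{RC} hold. Differentiating $\eps z+|Z-X|=\mathrm{const}$ twice gives
\[
A(0,y)=-\frac{\mathrm{Id}-(\eps^2-1)\,y\otimes y}{t\,(\eps-Y^3)} .
\]
Let $a=(0,-R/2)$ and $b=(0,R/2)$. Write $P_a=P(X,a)$, $P_b=P(X,b)$ and $e=P_b-P_a$. For $0<\theta<1$ define $y_\theta(X)$ by $P(X,y_\theta)=P_a+\theta e$, and put
\[
\Delta(X,\theta)=\big[A(X,y_\theta)-(1-\theta)A(X,a)-\theta A(X,b)\big](\xi,\xi),\qquad\xi\perp e,\quad|\xi|=1 .
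\]
By the choice of $t$, the numbers $\Delta(X,\frac14)$ and $\Delta(X,\frac34)$ have opposite signs at $X=0$, and hence near $0$. We normalise $H$ as in \eqref{norm}, and note that solutions through $0$ satisfy $|u|\le C\varrho$.

Let $B=B_{\varrho^2}$. Take smooth positive probability densities with
\[
\big\|f_j-|B|^{-1}\one_B\big\|_{L^1}\le j^{-2},\qquad g_j\ge c/j,\qquad g_j\rightharpoonup\tfrac12(\delta_a+\delta_b).
\]
Suppose that each pair has a solution $u_j\in C^2(\ol\U)$ through $0$, with ray mapping $Z_j$.

\subsection{The ray mappings are diffeomorphisms}

By \eqref{P} and the area formula, $|\det DZ_j|\ge\inf f_j/\sup g_j$ on $\ol\U$. So $Z_j(\U)\subset\V$, and each $y_0\in\p\V$ has a non-empty finite set of preimages $x_i$, all on $\p\U$. Near $y_0$ we have $g_j=\sum_i\rho_i\one_{\Omega_i}$ almost everywhere in $\V$. Here the $\rho_i$ are continuous and positive, and $\Omega_i\subset\V$ is the image of a neighbourhood of $x_i$ in $\U$. Each $\Omega_i$ is bounded near $y_0$ by a $C^1$ arc tangent to $\p\V$. Approaching $y_0$ in a cone about the inner normal, we get $g_j(y_0)=\sum_i\rho_i(y_0)$. By continuity, no term can then be missing on a set of positive measure near $y_0$. So all the arcs lie on $\p\V$.

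Thus $Z_j^{-1}(\p\V)$ is non-empty, open and closed in $\p\U$, and equals $\p\U$. It follows that $Z_j$ is a covering of the disc $\ol\V$, hence a diffeomorphism. Differentiating $Du_j=P(x,u_j,Z_j)$ gives
\[
P_y\,DZ_j=D^2u_j-A(x,u_j,Z_j),\qquad\det P_y>0 .
\]
After passing to a subsequence, either every $Z_j$ reverses orientation, or the matrices on the right are all positive definite or all negative definite.

\subsection{The hyperbolic case}

Let $Z_j$ reverse orientation. Put $x=Z_j^{-1}(y)$ and $v(y)=H(x,u_j(x),y)$. Then $Dv=H_y=-x+O(\varrho^2)$. On $Z_j(B)$ we have $|v|\le C\varrho^2$, and the rest of $\V$ has area at most $C/j$. Since $v$ is uniformly Lipschitz, $|v|\le C\varrho^2$ on $\ol\V$ for large $j$.

On the boundary write $y=Re^{i\theta}$ and $x=\varrho e^{i(\theta-\phi(\theta))}$. Then $\phi'\ge1$, and $\phi$ increases by $4\pi$ on $[0,2\pi]$. Moreover
\[
\frac{dv}{d\theta}=\varrho R\sin\phi+O(\varrho^2).
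\]
The interval $[0,2\pi]$ splits into at most five intervals on which $\sin\phi$ keeps its sign. Hence $\int_0^{2\pi}|\sin\phi|\,d\theta\le C\varrho$, with $C$ independent of $\varrho$. On the other hand, the set where $|\sin\phi|\le1/2$ has length at most $4\pi/3$, so the integral is at least $\pi/3$. This is a contradiction for small $\varrho$.

\subsection{The elliptic case}

Here we adapt the two-point argument of Loeper \cite{L}, using the degree because the $u_j$ are not assumed to be admissible. The $u_j$ are uniformly semiconvex or uniformly semiconcave. We treat the first alternative; in the second, only the signs on the horizontal sides below are exchanged.

Along a subsequence $u_j\to u$ uniformly and $Du_j\to Du$ almost everywhere. Also every limit of $Du_j(x_j)$ with $x_j\to x\in\U$ lies in $\p u(x)$, see \cite[Theorem 24.5]{Ro}. On $B$ the ray mapping of $u$ takes each of the values $a,b$ on half of the area. So $\p u(x)\subset[P_a,P_b]$ in $B$, and $u$ is not $C^1$ there. Hence $\p u(\bar x)=[P_a,P_b]$ at some $\bar x\in B$.

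Let $\bar X=(\bar x,u(\bar x))$, and choose coordinates centred at $\bar x$ in which $e(\bar X)=|e|e_2$. Let $e^\perp$ be the clockwise rotation of $e$ by a right angle. For $\theta\in\{\frac14,\frac34\}$ and $y=y_\theta(\bar X)$, consider
\[
W_j(x)=Du_j(x)-P(x,u_j(x),y)\qquad\text{on }\mathcal R=\{|x_1|\le r,\ |x_2|\le\gamma r\}.
\]
We take $\gamma$ small, then $r$ small, then $j$ large.

As $r\to0$, the subgradients of $u$ tend to $P_b(\bar X)$ on the top side of $\mathcal R$ and to $P_a(\bar X)$ on the bottom side \cite[Theorem 24.6]{Ro}. So $W_j\cdot e$ has the sign of $x_2$ on these sides.

Next, $W_j\cdot e^\perp$ converges uniformly to $\mathcal N(x,u(x))$, where $\mathcal N(X)=(P_a-P(X,y))\cdot e^\perp$ is smooth and vanishes at $\bar X$. At $\bar X$ the slopes $P_a$, $P_b$ and $P(\bar X,y)$ have the same first component $p_1$. Their derivatives in the direction $(e_1,p_1)$ are therefore the corresponding vectors $Ae_1$, and the derivative of $\mathcal N$ in this direction is $-|e|\Delta(\bar X,\theta)$. Since $u(x)-u(\bar x)=p_1x_1+O(|x_2|)+o(|x|)$, we obtain
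\[
\mathcal N(x,u(x))=-|e|\,\Delta(\bar X,\theta)\,x_1+O(\gamma r)+o(r)\quad\text{on }\mathcal R .
\]
So $W_j\cdot e^\perp$ has the sign of $-\Delta(\bar X,\theta)x_1$ on the vertical sides.

It follows that $\deg(W_j,\mathcal R,0)=-\operatorname{sign}\Delta(\bar X,\theta)$, which is $-1$ for one of the two values of $\theta$. But at each zero of $W_j$ its Jacobian is $\det(D^2u_j-A)>0$, so the degree is non-negative. This contradiction shows that some pair $f_j,g_j$ has no solution in $C^2(\ol\U)$ through $X_0$. \qed

\begin{thebibliography}{99}

\bibitem{BATI} M. Bertens, M. Anthonissen, J. ten Thije Boonkkamp, W. IJzerman, \emph{An iterative least-squares method for the hyperbolic Monge--Amp\`ere equation with transport boundary condition}, arXiv:2303.15459.

\bibitem{Caf} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

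\bibitem{Car} G. V. Carvalho, M. Anthonissen, J. ten Thije Boonkkamp, L. Kusch, K. Mitra, W. IJzerman, \emph{A mixed elliptic--hyperbolic Monge--Amp\`ere problem: modeling and a least-squares solver}, arXiv:2610.23544.

\bibitem{CLLLW} S. Chen, Q.-R. Li, Y. Li, J. Liu, X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem{DM} B. Dacorogna, J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 1--26.

\bibitem{DF} G. De Philippis, A. Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. IH\'ES 121 (2015), 81--112.

\bibitem{DKK} M. Dymond, V. Kalu\v za, E. Kopeck\'a, \emph{Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant}, Geom. Funct. Anal. 28 (2018); arXiv:1704.01940.

\bibitem{GK} N. Guillen, J. Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. 70 (2017), 1146--1220.

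\bibitem{GT} C. E. Guti\'errez, F. Tournier, \emph{Regularity for the near field parallel refractor and reflector problems}, Calc. Var. Partial Differential Equations 54 (2015), 917--949.

\bibitem{Jh} Y. Jhaveri, \emph{Partial regularity of solutions to the second boundary value problem for generated Jacobian equations}, Methods Appl. Anal. 24 (2017).

\bibitem{JT} F. Jiang, N. S. Trudinger, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and geometric optics}, Arch. Ration. Mech. Anal. 229 (2018), 547--567.

\bibitem{K} A. L. Karakhanyan, \emph{An inverse problem for the refractive surfaces with parallel lighting}, SIAM J. Math. Anal. 48 (2016), 740--784.

\bibitem{KW} A. Karakhanyan, X.-J. Wang, \emph{On the reflector shape design}, J. Differential Geom. 84 (2010), 561--610.

\bibitem{Leo} C. L\'eonard, \emph{A survey of the Schr\"odinger problem and some of its connections with optimal transport}, Discrete Contin. Dyn. Syst. 34 (2014), 1533--1574.

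\bibitem{L} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger, X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{MOT} Y. Mao, S.-J. Oh, Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem{Mu} S. M\"uller, \emph{Variational models for microstructure and phase transitions}, Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem{Ran} C. Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, SIAM J. Math. Anal. 55 (2023), 5685--5714.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

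\bibitem{T} N. S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. 34 (2014), 1663--1681.

\end{thebibliography}

\end{document}
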